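\documentclass[amsmath,amssymb,aps,prl,onecolumn]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Power-law growth of multi-mode information in shell models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative entropy between the steady state of a shell model and the Gaussian distribution of independent modes was conjectured to grow as the logarithm of the number of modes $N$. We prove an inequality that bounds this entropy from below using single-mode moments only. The bound is the entropy production rate multiplied by the time a signal needs to cross the cascade, minus an explicit remainder. It needs no closure or cumulant expansion. For the single-mode statistics observed near equilibrium in the doubling and Fibonacci models, it gives a relative entropy at least of order $N^{2/3}/\sqrt{\ln N}$, in both direct and inverse cascades. That statistics therefore excludes the logarithmic law for the full distribution. For cascades that accelerate geometrically toward the damping, the lower bound is of order $N^2$. It also holds for the multi-mode mutual information if the single-mode densities have no exponentially fine structure.
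\end{abstract}

\maketitle

\section{Introduction}

A steady cascade is a state from which damping removes phase volume at one end, while a random force restores it at the other. The modes in between move deterministically. The information created by the damping has to be stored in their correlations until the force can erase it.

Falkovich, Kadish and Vladimirova \cite{FKV} asked how much information is stored. They studied shell models in which turbulence has the same scaling as equilibrium. There the single-mode statistics is nearly Gaussian, and the occupation numbers grow as $j^{2/3}$ with the distance $j$ from the damping. They computed cumulants up to the seventh order and assumed that the contribution of each order saturates. This led them to conjecture that the relative entropy between the true distribution and its Gaussian approximation is ${\cal D}\simeq c\ln N$, as in critical phenomena. For cascades far from equilibrium they noted preliminary evidence of at least linear growth.

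Other driven chains might suggest that ${\cal D}$ is small. In the open exclusion process, the entropy differs from its local-equilibrium value by a term of order one \cite{DLS}. In one-dimensional fluctuating hydrodynamics, the mutual information between the two halves is bounded \cite{KS}. Both systems have noise in the bulk. Growing mutual information is known for noninteracting fermions \cite{EZ,GH}. For turbulence, Tanogami and Araki bounded the rate of information flow between scales \cite{TA}, but not the amount stored. Closest to our argument is the work of Shavit and Falkovich \cite{SF}. They found that the relative entropy of weak turbulence initially grows at the rate at which the environment extracts entropy, and argued that a random force makes it saturate at a large value.

Here we bound the steady value from below. Take one snapshot of the modes and integrate the equations backward, without knowing the force. Near the damping, this reproduces the true past for as long as the missing force has not been felt. A set of snapshots with this property must be very thin, because the backward flow expands volume. We make this quantitative by combining two familiar ideas: entropy production as phase-space contraction \cite{Ruelle,ES}, and the finite speed of propagation in lattices \cite{LR,MPPT,BCDM}. The new element is a cut that moves with the signal front and keeps an exact account of the energy.

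The main results are the inequality (\ref{main}), its consequence (\ref{power}) near equilibrium, and the bounds (\ref{far}) far from equilibrium. The Supplement proves the technical estimates.

\section{Definition of the models}

The doubling and Fibonacci models \cite{FKV,Fibo,SVF} have the Hamiltonians
\[
{\cal H}_2=\sum\nolimits_s2^{s\alpha}a_s^2a_{s+1}^*+{\rm c.c.},\qquad
{\cal H}_3=\sum\nolimits_sF_s^\alpha a_sa_{s+1}a_{s+2}^*+{\rm c.c.},
\]
where $F_s$ are the Fibonacci numbers. Put $u_s=\omega_s^{1/2}a_s$, with $\omega_s=2^s$ or $\omega_s=\phi^s$ respectively, where $\phi$ is the golden mean. The $s$-th term of the Hamiltonian then contributes to $(\dot u_s,\dot u_{s+1},\dot u_{s+2})$ the vector
\[
B^s=-ic_s\,(u_s^*u_{s+1},\ u_s^2,\ 0)\qquad{\rm or}\qquad
B^s=-ic_s\,(\phi^{-1}u_{s+1}^*u_{s+2},\ u_s^*u_{s+2},\ \phi\,u_su_{s+1}),
\]
with $c_s$ of order $\omega_s^{\alpha-1/2}$. At $\alpha=1/2$ the $u_s$ are, up to a constant factor, the variables $b_s$ of \cite{FKV}.

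We use only the following properties. The smooth field $B^s$ involves only the triad $s,s+1,s+2$. It has zero divergence, vanishes at $u=0$, and obeys
\be
{\rm Re}\sum\nolimits_ju_j^*B_j^s(u)=0,\qquad
|B_j^s(u)-B_j^s(u')|\le g_s\,(|u|_s+|u'|_s)\,|u-u'|_s .\label{triad}
\ee
Here $|u|_s=\max(|u_s|,|u_{s+1}|,|u_{s+2}|)$. In the two models one can take $g_s=\phi c_s$. The GOY and Sabra models \cite{Bif} have the same properties.

These properties survive reversing the order of the modes. From now on we \emph{number the modes from the damped end}, so that direct and inverse cascades are treated together. Choose an even $L=2\ell\ge8$, with $L+4\le N$, such that the pumping acts only beyond mode $L+2$:
\be
\dot u_j=\sum\nolimits_sB_j^s(u)-\gamma_ju_j,\qquad j\le L+2,\quad\gamma_j\ge0 .\label{eom}
\ee
In the setting of \cite{FKV} one can take $L=N-O(1)$. We denote by $\Gamma=2\sum_{j\le L}\gamma_j$ the rate of volume contraction.

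A steady state is any stationary process with continuous paths that obeys (\ref{eom}) and has $0<n_j\equiv\la|u_j|^2\ra<\infty$. Nothing else is assumed about the pumping. Let ${\cal P}_L$ be the single-time distribution of $u_1,\dots,u_L$, and ${\cal P}^{(j)}$ that of $u_j$. Let ${\cal P}_G=\prod_j(\pi n_j)^{-1}e^{-|u_j|^2/n_j}$. The relative entropy and the multi-mode mutual information are
\be
{\cal D}_L={\cal D}({\cal P}_L|{\cal P}_G),\qquad
I_L={\cal D}\Bigl({\cal P}_L\Big|\prod\nolimits_j{\cal P}^{(j)}\Bigr),\qquad
{\cal D}_L=I_L+\sum\nolimits_{j\le L}{\cal D}({\cal P}^{(j)}|{\cal P}_G^{(j)}).\label{DI}
\ee
Both ${\cal D}_L$ and $I_L$ are nondecreasing in $L$. Lower bounds on them therefore apply to ${\cal D}={\cal D}_N$ and $I_N$.

\section{Entropic consideration}

Denote the true past by $x(\tau)=u(-\tau)$. We compare it with a reconstruction $y(\tau)$ that uses only the present values of the first $L$ modes:
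\be
{dy_j\over d\tau}=-\sum_{s+2\le k(\tau)}B_j^s(y)+\gamma_jy_j,\qquad y_j(0)=u_j(0),\quad j\le L .\label{back}
\ee
The cut $k(\tau)\le L$ is a prescribed piecewise constant function. Every retained triad conserves energy, so solutions exist for all times in both directions. The map $\Psi:y(0)\mapsto y(t)$ is thus a diffeomorphism of $\mathbb C^L$. By Liouville's theorem its Jacobian is $e^{\Gamma t}$, wherever the cut is placed.

Take any positive probability density $r$ on $\mathbb C^L$ and define
\be
W(u)=\Gamma t+\ln r(\Psi u)-\ln r(u).\label{W}
\ee
This is a version of the dissipation function of Evans and Searles \cite{ES}. A change of variables gives $\int r\,e^W=1$. Hence $\int r\,e^{W_+}\le2$, where $W_+=\max(W,0)$.

The variational inequality \cite{DV} states that ${\cal D}({\cal P}|r)\ge\la f\ra_{\cal P}-\ln\int r\,e^f$ for measurable $f\ge0$ with $\int r\,e^f<\infty$. Taking $f=W_+$, we obtain
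\be
{\cal D}({\cal P}_L|r)\ge\la W\,1_G\ra-\ln2\label{DV}
\ee
for every event $G$, even one that depends on the whole past. We shall take for $G$ an event on which the reconstruction is accurate. The error $\delta=y-x$ vanishes at $\tau=0$, and for $j\le k(\tau)$ it obeys
\be
{d\delta_j\over d\tau}=-\sum_{s+2\le k}\bigl[B_j^s(y)-B_j^s(x)\bigr]+\sum_{s+2>k}B_j^s(x)+\gamma_j\delta_j .\label{err}
\ee
The source is the second sum. It acts only on the modes $k-1$ and $k$.

\section{Computation of the relative entropy near equilibrium}

Let $g_s\le g$, as is the case for $\alpha=1/2$, and let only the first two modes be damped in (\ref{eom}). Write $\gamma=\max(\gamma_1,\gamma_2)$ and $\beta_j=1/n_j$. The mean dissipation is $\Pi=2\gamma_1n_1+2\gamma_2n_2$. Fix any $m\ge4$ for which the moments below are finite, and set
\be
a=\max_{j\le L+4}\la|u_j|^m\ra^{1/m},\quad n_*=\min_{j\le L}n_j,\quad
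v=a\Bigl({mL^6a^4\over n_*^2}\Bigr)^{1\over m-1},\quad h={1\over80(gv+\gamma)} .\label{vh}
\ee
Here $v$ is an amplitude that is rarely exceeded, and $h$ is a time too short for a signal to cross one shell.

We move the cut by one mode in each time $h$. Put $\tau_k=h\min(L-k,\ell)$ for $0\le k\le L$, and $t=\ell h$. For $k=L,L-1,\dots,\ell+1$, the cut equals $k$ on the interval $[\tau_k,\tau_{k-1}]$. Let $G$ be the event that $|x_j(\tau)|\le v$ for all $j\le L+2$ and $0\le\tau\le t$. On $G$, the errors are exponentially localized at the cut (Supplement A). For $j\le k$,
\be
|\delta_j(\tau)|\le2^{j-k}v\quad(\tau_k\le\tau\le\tau_{k-1},\ k>\ell),\qquad
|\delta_j(\tau_k)|\le2^{j-k}{v\over2}\quad(k\ge\ell).\label{cone}
\ee

We use (\ref{DV}) with $r={\cal P}_G$, so that
\[
W=\Gamma t+\sum\nolimits_k\beta_k|u_k|^2-\sum\nolimits_k\beta_k|y_k(t)|^2 .
\]
The errors (\ref{cone}) are not small for the modes that the cut leaves behind. Adding them mode by mode would cost a term of order $L$ or more, larger than the effect we seek. Energy conservation removes this cost.

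Let $E_k(y)=\sum_{j\le k}|y_j|^2$ and $\rho(y)=2\sum_j\gamma_j|y_j|^2$. For $\tau_k<\tau<t$, no retained triad connects the first $k$ modes with the others. Therefore
\[
E_k(y(t))=E_k(y(\tau_k))+\int_{\tau_k}^t\rho(y)\,d\tau .
\]
Subtracting consecutive identities gives $\sum_k\beta_k|y_k(t)|^2=Q[y]$, where
\be
Q[y]=\sum_{k=1}^L\beta_k\bigl[E_k(y(\tau_k))-E_{k-1}(y(\tau_{k-1}))\bigr]
+\sum_{k=\ell+1}^L\beta_k\int_{\tau_k}^{\tau_{k-1}}\rho(y)\,d\tau .\label{Q}
\ee
Now evaluate the same functional on the true past. Stationarity gives $\la Q[x]\ra=L+\Pi h\sum_{k>\ell}\beta_k$ exactly. The quantity $\tilde W=\Gamma t+\sum_k\beta_k|u_k|^2-Q[x]$ thus has the mean
\be
\la\tilde W\ra=h\sum_{k=\ell+1}^L\Bigl(\Gamma-{\Pi\over n_k}\Bigr).\label{mean}
\ee

It remains to compare $Q[y]$ with $Q[x]$ on $G$. After summation by parts, the first sum in (\ref{Q}) is
\[
\sum_{k=1}^{L-1}(\beta_k-\beta_{k+1})E_k(y(\tau_k))+\beta_LE_L(y(0)).
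\]
The last term is the same for $x$ and $y$. For the others, we use the second bound in (\ref{cone}), recalling that $\tau_k=\tau_\ell$ for $k<\ell$:
\[
|E_k(y(\tau_k))-E_k(x(\tau_k))|\le\sum_{j\le k}|\delta_j|\,(2v+|\delta_j|)\le{5\over2}\,v^2\,2^{-(\ell-k)_+}.
\]
In the second sum of (\ref{Q}), the first bound in (\ref{cone}) gives $|\rho(y)-\rho(x)|\le12\,\Gamma v^22^{-k}$. Also $\Gamma h\le1/20$. Hence $|W-\tilde W|\le{\cal E}$ on $G$, with
\be
{\cal E}=3v^2\sum_{k=1}^{L-1}2^{-(\ell-k)_+}\Bigl|{1\over n_k}-{1\over n_{k+1}}\Bigr|+2^{-\ell}{v^2\over n_*}.\label{rem}
\ee
Large amplitudes contribute little: $\la\tilde W1_{G^c}\ra\le1$ (Supplement B). So $\la W1_G\ra\ge\la\tilde W\ra-1-{\cal E}$. With (\ref{DV}) and (\ref{mean}), this proves our main result. \emph{Every steady state obeys}
\be
{\cal D}\ \ge\ {\cal D}_L\ \ge\ h\sum_{k=L/2+1}^{L}\Bigl(\Gamma-{\Pi\over n_k}\Bigr)-{\cal E}-2 .\label{main}
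\ee
The right-hand side contains only single-mode moments and the coefficients of the equations. The bracket equals $\sum_{j=1,2}2\gamma_jn_j(1/n_j-1/n_k)$, which is the Clausius entropy production of the flux from mode $k$ to the damped modes.

We now let $L$ grow at fixed $g,\gamma_1,\gamma_2$, with $\Gamma>0$. Suppose there are constants $K$, $0<\xi<2$ and $\zeta<1-\xi/2$, independent of $L$, such that for $j\le L+4$
\be
K^{-1}j^\xi\le n_j\le Kj^\xi,\qquad
\la|u_j|^m\ra^{1/m}\le K\sqrt m\,L^{\xi/2},\qquad
\sum_{L/4\le k<L}\Bigl|\ln{n_{k+1}\over n_k}\Bigr|\le KL^\zeta .\label{hyp}
\ee
The second condition is needed only for $m=\lceil\ln L\rceil$, and it holds for Gaussian tails. For a monotone spectrum, the third follows from the first with $\zeta=0$. The scaling laws reported in \cite{FKV} are of this form with $\xi=2/3$.

Below, $c$ and $C$ are positive constants independent of $L$. With $m=\lceil\ln L\rceil$, the factor multiplying $a$ in $v$ is bounded, so $v\le CL^{\xi/2}\sqrt{\ln L}$. Since $\Pi$ is bounded, $\Gamma-\Pi/n_k\ge\Gamma/2$ for $k>L/2$ and large $L$. The first term in (\ref{main}) is then at least $cL^{1-\xi/2}/\sqrt{\ln L}$.

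In (\ref{rem}), the last term and the terms with $k<L/4$ are exponentially small. For the rest we use
\[
|\beta_k-\beta_{k+1}|\le\max(\beta_k,\beta_{k+1})\,|\ln(n_{k+1}/n_k)|,
\]
which gives ${\cal E}\le CL^\zeta\ln L$. This is negligible. \emph{Under (\ref{hyp}), for all large $L$,}
\be
{\cal D}\ge c\,{L^{1-\xi/2}\over\sqrt{\ln L}},\qquad\text{so that}\qquad
{\cal D}\ge c\,{N^{2/3}\over\sqrt{\ln N}}\quad\text{for }\xi={2\over3},\ L=N-O(1).\label{power}
\ee

The power law does not depend on Gaussian tails. Suppose only that $\la|u_j|^m\ra\le K_mL^{m\xi/2}$ for every fixed $m$, with arbitrary constants $K_m$. Then $v\le C_mL^{\xi/2+10/(m-1)}$. Taking $m$ large, the same steps give ${\cal D}\ge c_\epsilon L^{1-\xi/2-\epsilon}$ for every $\epsilon>0$.

By (\ref{DI}), the bound (\ref{power}) also holds for the mutual information whenever the sum of the single-mode relative entropies is of smaller order. The estimate of \cite{FKV}, with dimensionless cumulants of order $1/j$, makes that sum of order one.

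\section{Computation of the mutual information far from equilibrium}

For $\alpha\ne1/2$ the cascade runs from slow modes to fast ones \cite{Fibo}. Pass to the normalized amplitudes $z_j=u_j/\sqrt{n_j}$, which changes neither ${\cal D}_L$ nor $I_L$. In this section $x,y,\delta$ and all distributions refer to these variables. The Jacobian of $\Psi$ is unchanged. The second property in (\ref{triad}) holds with $g_s$ replaced by the interaction rate
\[
\kappa_s=g_s\,{\max_in_i\over\min_i\sqrt{n_i}},\qquad i\in\{s,s+1,s+2\}.
\]
We assume that, for some $A>0$ and $0<q<1$,
\be
\kappa_s\le Aq^s,\qquad\gamma_s\le Aq^s\qquad(s\le L),\label{geo}
\ee
and that $\Gamma/A$ stays bounded away from zero as $L$ grows. In words, the rates fall off geometrically from the damped end, and the damping is comparable to the fastest rate. Kolmogorov scaling gives $q=2^{-|2\alpha-1|/3}$ or $q=\phi^{-|2\alpha-1|/3}$. Anomalous scaling of the spectrum only changes $q$. No moment above the second is needed.

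We now keep the cut fixed at $k=L$ and define
\be
\epsilon=q^{\ell/2},\quad
X={\ell(\ell-1)\over4}\ln{1\over q},\quad
\Lambda_0={6A\over1-\sqrt q},\quad
\eta={\Gamma\over128\Lambda_0},\quad
t={\eta X\over\Lambda_0}.\label{par}
\ee
Each slow shell attenuates the error by a factor exponentially small in $L$, so the reconstruction lasts for a time $t\propto L^2$. Precisely, for large $L$ there is an event $G$ such that
\be
\max_{j\le L}|\delta_j(t)|\le\epsilon\ \text{ on }G,\qquad p\equiv{\rm Prob}(G^c)\le2\eta^2\le{1\over2}\label{good}
\ee
(Supplement C).

Take first the Gaussian $r$ in (\ref{DV}). On $G$ we have $W\ge\Gamma t-2\sum_j|x_j(t)|^2-2L$. Therefore
\be
\la W1_G\ra\ge\Gamma t/2-4L .\label{gauss}
\ee

Far from equilibrium, single-mode intermittency also contributes to ${\cal D}_L$ \cite{Fibo}, so $I_L$ is the more informative quantity. To reach it, we take $r=\prod_jr_j$, where $r_j$ is the density of $z_j+\epsilon\chi$. Here $\chi$ is an independent complex variable with density $e^{-|\chi|}/2\pi$. Smoothing a density to control its logarithm is a standard device, see \cite{PW}. We have
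\be
{\cal D}({\cal P}_L|r)=I_L+\sum\nolimits_j\Delta_j,\qquad\Delta_j={\cal D}({\cal P}^{(j)}|r_j).\label{Delta}
\ee
The functions $f_j=\ln r_j$ satisfy (Supplement D)
\be
|f_j(z)-f_j(z')|\le{|z-z'|\over\epsilon},\qquad f_j\le2\ln{1\over\epsilon},\qquad\la\max(-f_j(z_j),0)\ra\le11 .\label{f}
\ee
On $G$ this gives $f_j(y_j(t))\ge f_j(x_j(t))-1$. By stationarity, $f_j(x_j(t))-f_j(x_j(0))$ has zero mean, so
\[
\la[f_j(x_j(t))-f_j(x_j(0))]1_G\ra=-\la[f_j(x_j(t))-f_j(x_j(0))]1_{G^c}\ra\ge-2p\ln{1\over\epsilon}-11 .
\]
Now sum over $j$. Since $X\ge(\ell^2/8)\ln(1/q)$, we have $2pL\ln(1/\epsilon)\le16pX\le32\eta^2X=\Gamma t/4$. Hence
\be
\la W1_G\ra\ge{\Gamma t\over2}-{\Gamma t\over4}-12L={\Gamma^2X\over512\,\Lambda_0^2}-12L .\label{blur}
\ee
Inserting (\ref{gauss}) and (\ref{blur}) into (\ref{DV}) gives our second result. \emph{Under (\ref{geo}), for $L$ above a threshold that depends only on $q$ and a lower bound on $\Gamma/A$,}
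\be
{\cal D}_L\ge c_0L^2-12L-1,\qquad
I_L\ge c_0L^2-12L-1-\sum_{j\le L}\Delta_j,\qquad
c_0=2^{-14}\,{\Gamma^2\over\Lambda_0^2}\ln{1\over q}.\label{far}
\ee

The term $\Delta_j$ measures the structure of a single-mode density below the exponentially small resolution $\epsilon$. By Jensen's inequality it is at most the mean decrease of $\ln{\cal P}^{(j)}$ under the random shift $-\epsilon\chi$. For a Gaussian that decrease is $6\epsilon^2$. If $\sum_j\Delta_j=o(L^2)$, the mutual information grows at least as $N^2$, that is, as the squared logarithm of the scale ratio of the cascade.

\section{Discussion}

The inequality (\ref{main}) holds for any steady state with a finite moment of order $m\ge4$. Its asymptotic form (\ref{power}) takes the single-mode scaling (\ref{hyp}) as input. That scaling is supported by the arguments and simulations of \cite{FKV}, and we have not proved it. Nor have we proved that a steady state exists, which is a separate problem when few modes are damped \cite{BL}. What we have shown is that the single-mode scaling and the law ${\cal D}\simeq c\ln N$ cannot both be true.

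There is no conflict with the measured cumulants. The sum of their squares is only the second-order term of ${\cal D}$, and it was computed up to order seven. Our test function $W$ involves a number of modes proportional to $N$.

We have bounded the full relative entropy, with the damped modes included. We have not separated the phase correlations, on which the estimate of \cite{FKV} focuses, from the amplitude correlations. Some localization is possible, however. Let $A$ consist of the two damped modes and $B$ of the modes $3,\dots,L$. Then ${\cal D}_L={\cal D}(A)+{\cal D}(B)+I(A,B)$ exactly. Suppose that ${\cal D}(A)$ and ${\cal D}(B)$ are at most logarithmic. Then (\ref{power}) forces $I(A,B)\ge cN^{2/3}/\sqrt{\ln N}$.

A logarithm may indeed survive for the undamped modes alone, as the following heuristic estimate suggests. An interval $dj$ produces entropy at the rate $\Pi\,|d(1/n_j)|\propto j^{-5/3}dj$. A signal from there reaches the unobserved damped modes in a time $j/\sqrt{n_j}\propto j^{2/3}$. The product is $dj/j$, which sums to $\ln N$. When the damped modes are observed too, the whole production $\Gamma$ accumulates for the crossing time $N^{2/3}$. We therefore expect $2/3$ to be the exact exponent of ${\cal D}$, but we have no upper bound.

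Our constants are not optimized, and the bounds are not numerically useful at the size $N=200$ reached in \cite{FKV}. The inequality (\ref{DV}) may be more practical. It holds for any $t$ and any motion of the cut, and $W$ can be computed from a single snapshot by integrating (\ref{back}). It thus gives a lower estimate of the entropy deficit without a multi-dimensional histogram.

\section{Conclusion}

In a shell model with a deterministic transparency window, single-mode moments bound the multi-mode entropy deficit from below. Near equilibrium, the observed single-mode statistics implies a deficit at least of order $N^{2/3}/\sqrt{\ln N}$, in place of the conjectured $\ln N$. For geometrically accelerating cascades the lower bound is of order $N^2$. In both cases the bound is the rate at which the damping creates information, multiplied by the time during which the force cannot erase it.

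\section*{Supplement}

\subsection*{A. Errors near the moving cut}

We prove (\ref{cone}) on $G$. Let $\|\delta\|_k=\max_{j\le k}2^{k-j}|\delta_j|$. Suppose that $\|\delta(\tau_k)\|_k\le v/2$, which is true for $k=L$. Consider the interval $[\tau_k,\tau_{k-1}]$, for as long as $\|\delta\|_k\le v$.

A mode $j\le k$ belongs to at most three retained triads. For each of them, $|x|_s+|y|_s\le3v$ and $|\delta|_s\le4\cdot2^{j-k}v$. By (\ref{triad}), the first sum in (\ref{err}) is at most $36gv^22^{j-k}$ in modulus.

The source contains one triad for $j=k-1$ and two for $j=k$, each bounded by $gv^2$. It is therefore at most $2gv^22^{j-k}$. Altogether,
\[
2^{k-j}\,|d\delta_j/d\tau|\le(38gv+\gamma)\,v .
\]
Over a time $h$, the norm can grow by at most $38v/80<v/2$. It thus stays below $v$ on the whole interval. Lowering the cut at least halves the norm, so $\|\delta(\tau_{k-1})\|_{k-1}\le v/2$. Induction on $k$ completes the proof.

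\subsection*{B. Large amplitudes}

For $j\le L+2$,
\[
\sup_{0\le\tau\le t}|x_j|^{m-1}\le|x_j(0)|^{m-1}+(m-1)\int_0^t|x_j|^{m-2}\,|dx_j/d\tau|\,d\tau .
\]
By (\ref{triad}), $|dx_j/d\tau|\le g\sum_{s=j-2}^{j}|x|_s^2+\gamma|x_j|$. Each $|x|_s^2$ is at most the sum of three squared amplitudes. By H\"older's inequality, the mean of the integrand is at most $(9ga+\gamma)a^{m-1}$.

Since $v\ge a$, we have $t(9ga+\gamma)\le L/16$. Markov's inequality and a union bound over $j$ give
\[
{\rm Prob}(G^c)\le(L+2)\Bigl(1+{mL\over16}\Bigr)\Bigl({a\over v}\Bigr)^{m-1}
\le mL^2\Bigl({a\over v}\Bigr)^{m-1}={n_*^2\over L^4a^4}.
\]
Dropping the nonnegative terms of $Q[x]$, we get
\[
\tilde W\le Z\equiv\Gamma t+\sum_{k\le L}\beta_k\bigl[|u_k|^2+E_{k-1}(x(\tau_{k-1}))\bigr].
\]
The sum has $L(L+1)/2$ single-mode terms. Each has root mean square at most $a^2/n_*$, because $m\ge4$. Also $\Gamma t\le L/40$ and $a^2\ge n_*$. Hence $\la Z^2\ra^{1/2}\le L^2a^2/n_*$. The Cauchy--Schwarz inequality now gives $\la\tilde W1_{G^c}\ra\le1$.

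\subsection*{C. Errors for geometrically decreasing rates}

We prove (\ref{good}). Define the stationary processes
\[
\Lambda(\tau)=A+A\sum_{s=1}^{L-2}q^{(s-1)/2}\,(2|x|_s+1),\qquad
Y(\tau)=3A\sum_{s=\ell-1}^{L}q^s\,(|x|_s^2+1).
\]
The amplitudes are normalized, so $\la|x|_s^2\ra\le3$. It follows that
\[
\la\Lambda^2\ra^{1/2}\le\Lambda_0,\qquad\la Y\ra\le{12Aq^{\ell-1}\over1-q}\le2\Lambda_0q^{\ell-1}.
\]
Let $G$ be the event that $\int_0^t\Lambda\,d\tau\le X$ and $\int_0^tY\,d\tau\le\epsilon/2$. The Chebyshev and Markov inequalities give
\[
p\le\eta^2+4\eta Xq^{\ell/2-1}.
\]
This is at most $2\eta^2$ once $4Xq^{\ell/2-1}\le\eta$, which fixes the threshold for $L$. By (\ref{geo}), $\Gamma\le\Lambda_0/3$, so $2\eta^2<1/2$.

Now work on $G$, for as long as $\max_j|\delta_j|\le\epsilon\le1$. We show that the maximum is in fact at most $\epsilon/2$. By continuity, the bound then holds up to time $t$.

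Consider first $j>\ell$. The triads containing $j$ have $s\ge\ell-1$. Each contributes to (\ref{err}) at most $\kappa_s(3|x|_s^2+2)$, because $|y|_s^2\le2|x|_s^2+2$ for a retained triad. The damping term is at most $Aq^j$. Hence $|d\delta_j/d\tau|\le Y$ and $|\delta_j|\le\epsilon/2$.

For $j\le\ell$, introduce
\[
\vartheta=q^{-\ell/4},\qquad w_j=\vartheta^{L-\max(j,\ell)},\qquad\|\delta\|=\max_{j\le L}w_j|\delta_j| .
\]
Within a triad with $s+2\le\ell$ the weights are equal. Within any other triad their ratio is at most $\vartheta^2=q^{-\ell/2}\le q^{-(s+1)/2}$. In both cases, a retained triad contributes to $w_j|d\delta_j/d\tau|$ at most $Aq^{(s-1)/2}(2|x|_s+1)\|\delta\|$. The damping contributes at most $A\|\delta\|$. The source acts on the modes $L-1$ and $L$, whose weights are at most $\vartheta$, and contributes at most $\vartheta Y$. Therefore
\[
\|\delta(\tau)\|\le\int_0^\tau\bigl(\Lambda\|\delta\|+\vartheta Y\bigr)\,d\tau' .
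\]
Since $e^X=\vartheta^{\ell-1}$, Gronwall's inequality gives $\|\delta\|\le e^X\vartheta\,\epsilon/2=\vartheta^\ell\epsilon/2$. For $j\le\ell$ we have $w_j=\vartheta^\ell$, so again $|\delta_j|\le\epsilon/2$.

\subsection*{D. Smoothed single-mode densities}

We prove (\ref{f}). By definition, $r_j(z)=\la e^{-|z-z_j|/\epsilon}\ra/2\pi\epsilon^2$. The first bound follows from the triangle inequality, and the second from $r_j\le\epsilon^{-2}$.

For the third, use the elementary inequality $r\max(-\ln r,0)\le r|z|^2+e^{-|z|^2-1}$, valid for all $r>0$. Since $\la|\chi|^2\ra=6$, integration over $z$ gives
\[
\la\max(-f_j(z_j+\epsilon\chi),0)\ra\le1+6\epsilon^2+\pi/e<9 .
\]
By the first bound, removing the shift $\epsilon\chi$ changes this mean by at most $\la|\chi|\ra=2$.

\begin{thebibliography}{99}
\bibitem{FKV} G. Falkovich, Y. Kadish and N. Vladimirova, Phys. Rev. E {\bf108}, 015103 (2023); arXiv:2209.05816.
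\bibitem{DLS} B. Derrida, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. {\bf126}, 1083 (2007).
\bibitem{KS} R. Kobashi and K. Saito, arXiv:2611.37904.
\bibitem{EZ} V. Eisler and Z. Zimbor\'as, Phys. Rev. A {\bf89}, 032321 (2014).
\bibitem{GH} M. J. Gullans and D. A. Huse, Phys. Rev. X {\bf9}, 021007 (2019).
\bibitem{TA} T. Tanogami and R. Araki, arXiv:2206.11163.
\bibitem{SF} M. Shavit and G. Falkovich, Phys. Rev. Lett. {\bf125}, 104501 (2020); arXiv:1911.12670.
\bibitem{Ruelle} D. Ruelle, J. Stat. Phys. {\bf85}, 1 (1996).
\bibitem{ES} D. J. Evans and D. J. Searles, Adv. Phys. {\bf51}, 1529 (2002).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf28}, 251 (1972).
\bibitem{MPPT} C. Marchioro, A. Pellegrinotti, M. Pulvirenti and L. Triolo, J. Stat. Phys. {\bf19}, 499 (1978).
\bibitem{BCDM} P. Butt\`a, E. Caglioti, S. Di Ruzza and C. Marchioro, J. Stat. Phys. {\bf127}, 313 (2007).
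\bibitem{Fibo} N. Vladimirova, M. Shavit and G. Falkovich, Phys. Rev. X {\bf11}, 021063 (2021).
\bibitem{SVF} M. Shavit, N. Vladimirova and G. Falkovich, Phil. Trans. R. Soc. A {\bf380}, 20210080 (2022).
\bibitem{Bif} L. Biferale, Annu. Rev. Fluid Mech. {\bf35}, 441 (2003).
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. {\bf36}, 183 (1983).
\bibitem{PW} Y. Polyanskiy and Y. Wu, IEEE Trans. Inf. Theory {\bf62}, 3992 (2016).
\bibitem{BL} J. Bedrossian and K. Liss, arXiv:2206.02240.
\end{thebibliography}

\end{document}
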